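\documentclass[reqno,11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{fullpage,amssymb,hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\p}{\partial}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{nb}[thm]{Remark}

\title{Channels of energy for radial free waves by descent in the dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short, elementary proof of the exterior energy estimate of Kenig, Lawrie, Liu and
Schlag for radial free waves in odd dimensions, with the sharp constant and the cases of
equality and of vanishing. One substitution lowers the dimension by two and changes neither
side of the estimate. This reduces the theorem to d'Alembert's formula.
\end{abstract}

\maketitle

\section{Introduction}

Let $u$ be the solution of
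\begin{equation}\label{eq:lw}
\Box u=0,\qquad \vec u(0):=(u(0),u_t(0))=(f,g),
\end{equation}
with radial data in $(\dot H^1\times L^2)(\R^d)$, and fix $R>0$. We are interested in how much
energy remains in the region $r\ge |t|+R$ as $t\to\pm\infty$. To measure it, put
\[
\|(f,g)\|_{d,a}^2:=\int_a^\infty\big(|f'|^2+|g|^2\big)\,r^{d-1}\,dr,
\]
and
\[
E_d(u;t):=\|\vec u(t)\|_{d,|t|+R}^2,\qquad E_d^\pm(u):=\lim_{t\to\pm\infty}E_d(u;t).
\]
For $a>0$, let $\HH_d(a)$ be the Hilbert space of pairs on $[a,\infty)$ for which
$\|\cdot\|_{d,a}$ is finite, the first component being taken modulo constants. If $d\ge3$, then
$f'$ is integrable at infinity and we always use the representative with $f(\infty)=0$, as in
$\dot H^1(\R^d)$.

For $d=3$, Duyckaerts, Kenig and Merle~\cite{DKM11} used the fact that $ru$ is a
one-dimensional wave. Their estimate yields
\begin{equation}\label{eq:3d}
\max_\pm E_3^\pm(u)\ge\frac12\Big(\|(f,g)\|_{3,R}^2-R|f(R)|^2\Big).
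\end{equation}
The expression in parentheses is the squared distance from $(f,g)$ to the line spanned by
$(r^{-1},0)$. Kenig, Lawrie and Schlag~\cite[Proposition~4.1]{KLS} obtained a bound of this
type for $d=5$, with a plane in place of the line. For $R=0$, an estimate without any
exceptional subspace holds in all odd dimensions~\cite{DKM12} and fails in even ones~\cite{CKS}.

For $R>0$ and general odd $d$, the exceptional subspace is
\[
P_d:=\operatorname{span}\Big\{(r^{2k_1-d},0),\ (0,r^{2k_2-d})\ \Big|\
k_1,k_2\in\mathbb{Z},\ \ 1\le k_1<\tfrac{d+2}{4},\ \ 1\le k_2<\tfrac d4\Big\}\subset\HH_d(R).
\]
The upper bounds say precisely that these pairs have finite norm. They are equivalent to
$k_1\le[\frac{d+2}4]$ and $k_2\le[\frac d4]$, and $P_1=\{0\}$. Write $\pi_d^\perp$ for the
orthogonal projection of $\HH_d(R)$ onto the orthogonal complement of $P_d$. The following
statement contains the main result of Kenig, Lawrie, Liu and Schlag~\cite[Theorem~2]{KLLS},
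which is used in the proofs of soliton resolution in~\cite{KLLS2,DKModd}.

\begin{thm}\label{thm:main}
Let $d\ge1$ be odd and $R>0$. For every radial energy solution of~\eqref{eq:lw}, the limits
$E_d^\pm(u)$ exist and
\begin{equation}\label{eq:id}
E_d^+(u)+E_d^-(u)=\|\pi_d^\perp(f,g)\|_{d,R}^2 .
\end{equation}
In particular,
\begin{equation}\label{eq:ext}
\max_\pm\lim_{t\to\pm\infty}\int_{r\ge|t|+R}|\nabla_{t,x}u(t,r)|^2\,r^{d-1}\,dr
\ \ge\ \frac12\,\|\pi_d^\perp(f,g)\|_{d,R}^2 .
\end{equation}
Equality holds in~\eqref{eq:ext} if $f=0$ or $g=0$. The left-hand side of~\eqref{eq:ext} is zero
if and only if the restriction of $(f,g)$ to $r\ge R$ belongs to $P_d$.
\end{thm}

\begin{nb}
The proof in~\cite{KLLS} computes both sides of~\eqref{eq:ext}, one from the Fourier transforms
of spherical Bessel functions and the other by inverting Cauchy matrices, and then matches the
coefficients. Li, Shen and Wei~\cite{LSW} and C\^ote and Laurent~\cite{CL} later found more
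conceptual proofs, which also treat nonradial data and give the identity~\eqref{eq:id}. They
express the exterior energy through the radiation field, use that the radiation field is an
isometry with a reflection symmetry, and then determine the data whose radiation field is
supported in $[-R,R]$. The last step rests on an explicit inversion formula in~\cite{LSW} and
on an analysis of the Radon transform in~\cite{CL}.

Only the proof given here is new. It uses no integral transform, radiation field or dispersive
estimate, and it computes neither side of~\eqref{eq:id} when $d>1$. We take for granted only
the conservation of energy, the density of test functions, and the fact that smooth, compactly
supported data give smooth solutions which propagate with speed at most one.
\end{nb}

\begin{nb}
The closest earlier argument is that of~\cite[Section~4]{KLS}, where dimensions $3$ and $5$ are
reduced to dimension $1$ by explicit substitutions and an integration by parts. The ingredients
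below are also familiar. The substitution~\eqref{eq:v} is a form of the classical Darboux
transformation between dimensions $d$ and $d-2$, and Lemma~\ref{lem:norm} is the computation
behind Hardy's inequality. To our recollection, such a substitution also appears in the
five-dimensional argument of~\cite{KLS}, and in~\cite{DKMM} to pass between dimensions $4$
and~$6$. The observation that makes it work in all odd dimensions is that a single step
preserves \emph{exactly} both the asymptotic energies (Lemma~\ref{lem:wave}) and the distance to
the exceptional subspace (Lemma~\ref{lem:proj}). The composite of the steps never has to be
written down.
\end{nb}

\section{Asymptotic energy under descent}

Throughout this section $d\ge3$. For $(f,g)\in\HH_d(a)$ define
\begin{equation}\label{eq:D}
D(f,g):=(F,G),\qquad F'=rg,\qquad G=rf'+(d-2)f .
\end{equation}

\begin{lem}\label{lem:norm}
For every $a>0$, the linear map $D$ sends $\HH_d(a)$ into $\HH_{d-2}(a)$, and
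\begin{equation}\label{eq:norm}
\|(f,g)\|_{d,a}^2=\|D(f,g)\|_{d-2,a}^2+(d-2)\,a^{d-2}|f(a)|^2 .
\end{equation}
\end{lem}

\begin{proof}
Expanding the square $|G|^2$ gives
\[
\big(|F'|^2+|G|^2\big)r^{d-3}=\big(|f'|^2+|g|^2\big)r^{d-1}+(d-2)\big(r^{d-2}|f|^2\big)'.
\]
Integrate over $[a,b]$ and let $b\to\infty$. The boundary term at $b$ tends to zero, since
$(d-2)b^{d-2}|f(b)|^2\le\int_b^\infty|f'|^2r^{d-1}\,dr$ by Cauchy--Schwarz.
\end{proof}

In any dimension $n\ge1$, call $u\in C^\infty(\R\times(0,\infty))$ a \emph{regular $n$-wave} if
\[
u_{tt}=u_{rr}+\frac{n-1}{r}\,u_r
\]
and there is $M>0$ such that $u(t,r)=0$ for $r\ge|t|+M$. No condition is imposed at $r=0$.

\begin{lem}\label{lem:wave}
Let $u$ be a regular $d$-wave. Then
\begin{equation}\label{eq:v}
v(t,r):=-\int_r^\infty s\,u_t(t,s)\,ds
\end{equation}
is a regular $(d-2)$-wave, and $\vec v(t)=D\vec u(t)$ for all $t$. If the limits
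$E_{d-2}^\pm(v)$ exist, then so do $E_d^\pm(u)$, and $E_d^\pm(u)=E_{d-2}^\pm(v)$.
\end{lem}

\begin{proof}
The function $v$ is smooth and vanishes for $r\ge|t|+M$. The equation for $u$ can be written as
$ru_{tt}=\p_r\big(ru_r+(d-2)u\big)$, so
\[
v_r=ru_t,\qquad v_t=ru_r+(d-2)u .
\]
This says that $\vec v(t)=D\vec u(t)$. Differentiating once more,
\[
v_{tt}-v_{rr}=(d-3)u_t=\frac{d-3}{r}\,v_r ,
\]
so $v$ is a regular $(d-2)$-wave. Now let $a=|t|+R$. Since $u(t,a+M)=0$, Cauchy--Schwarz gives
\[
a^{d-2}|u(t,a)|^2\le a^{d-2}M\int_a^{a+M}|u_r(t,r)|^2\,dr\le\frac Ma\,E_d(u;t).
\]
Inserting this into~\eqref{eq:norm}, we find
\[
\Big(1-\frac{(d-2)M}{|t|+R}\Big)E_d(u;t)\le E_{d-2}(v;t)\le E_d(u;t).
\]
The factor on the left tends to $1$ as $|t|\to\infty$, which proves the last assertion.
\end{proof}

\section{Dimensions 1 and 3}

The descent ends with the following well-known computation.

\begin{lem}\label{lem:1d}
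If $u$ is a regular $1$-wave with $\vec u(0)=(f,g)$, then the limits $E_1^\pm(u)$ exist and
$E_1^+(u)+E_1^-(u)=\|(f,g)\|_{1,R}^2$.
\end{lem}

\begin{proof}
For $r>|t|$ we have $(u_t\pm u_r)(t,r)=(g\pm f')(r\pm t)$. By the parallelogram law,
\[
E_1(u;t)=\frac12\int_{R+|t|-t}^\infty|g-f'|^2\,dr+\frac12\int_{R+|t|+t}^\infty|g+f'|^2\,dr .
\]
Hence $E_1^\pm(u)=\frac12\int_R^\infty|g\mp f'|^2\,dr$. Adding the two limits gives the claim.
\end{proof}

As an illustration, let $u$ be a regular $3$-wave. Then $v_t=(ru)_r$ and $v_r=(ru)_t$,
so~\eqref{eq:v} is the usual substitution $ru$ with the two derivatives exchanged.
Lemmas~\ref{lem:wave}, \ref{lem:1d} and~\ref{lem:norm} give, in this order,
\[
E_3^+(u)+E_3^-(u)=E_1^+(v)+E_1^-(v)=\|D(f,g)\|_{1,R}^2=\|(f,g)\|_{3,R}^2-R|f(R)|^2,
\]
and we recover~\eqref{eq:3d}.

\section{Higher odd dimensions}

\subsection{The projection}
The right-hand side of~\eqref{eq:id} is also unchanged by the descent.

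\begin{lem}\label{lem:proj}
If $d\ge3$ is odd and $X\in\HH_d(R)$, then
$\|\pi_d^\perp X\|_{d,R}=\|\pi_{d-2}^\perp DX\|_{d-2,R}$.
\end{lem}

\begin{proof}
On the generators of $P_d$, the definition~\eqref{eq:D} gives
\begin{align*}
D(r^{2k-d},0)&=2(k-1)\,\big(0,r^{2(k-1)-(d-2)}\big), && 0\le k-1<\tfrac{d-2}4,\\
D(0,r^{2k-d})&=\frac{1}{2k-(d-2)}\,\big(r^{2k-(d-2)},0\big), && 1\le k<\tfrac{(d-2)+2}4 .
\end{align*}
Thus $D$ annihilates $e:=(r^{2-d},0)\in P_d$, and it maps the other generators to nonzero
multiples of the generators of $P_{d-2}$, all of which occur. Hence $DP_d=P_{d-2}$.

Let $Y\in X+P_d$. By~\eqref{eq:norm} we have $\|Y\|_{d,R}\ge\|DY\|_{d-2,R}$, with equality if
the first component of $Y$ vanishes at $R$. The latter can be arranged by adding a multiple of
$e$ to $Y$, which keeps $Y$ in $X+P_d$ and does not change $DY$. Therefore
\[
\inf_{Y\in X+P_d}\|Y\|_{d,R}=\inf_{Y\in X+P_d}\|DY\|_{d-2,R}
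=\inf_{Z\in DX+P_{d-2}}\|Z\|_{d-2,R}.
\]
The first and last infima are the two norms in the statement.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:main}}
We first prove, by induction on the odd integer $d$, that for every regular $d$-wave the limits
exist and satisfy~\eqref{eq:id}. For $d=1$ this is Lemma~\ref{lem:1d}. For $d\ge3$, define $v$
by~\eqref{eq:v}. Lemma~\ref{lem:wave}, the induction hypothesis and Lemma~\ref{lem:proj} show
that the limits exist and that
\[
E_d^+(u)+E_d^-(u)=E_{d-2}^+(v)+E_{d-2}^-(v)
=\|\pi_{d-2}^\perp D(f,g)\|_{d-2,R}^2=\|\pi_d^\perp(f,g)\|_{d,R}^2 .
\]

Now let $u$ be any radial energy solution. Choose radial $f_n,g_n\in C_c^\infty(\R^d)$ with
$(f_n,g_n)\to(f,g)$ in $\dot H^1\times L^2$. By finite speed of propagation, the corresponding
solutions $u_n$ are regular $d$-waves. By conservation of energy,
\[
\sup_{t\in\R}\big|E_d(u;t)^{1/2}-E_d(u_n;t)^{1/2}\big|\le\|(f-f_n,g-g_n)\|_{d,0}\longrightarrow0 .
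\]
So the limits $E_d^\pm(u)$ exist and equal $\lim_nE_d^\pm(u_n)$. As $\pi_d^\perp$ is continuous,
\eqref{eq:id} holds for $u$.

Since $E_d^\pm(u)\ge0$, the identity~\eqref{eq:id} implies~\eqref{eq:ext}. It also shows that
$\max_\pm E_d^\pm(u)=0$ if and only if $\pi_d^\perp(f,g)=0$, that is, if and only if
$(f,g)|_{r\ge R}\in P_d$. Finally, if $g=0$ or $f=0$, then $u$ is even or odd in $t$,
respectively. In both cases $E_d^+(u)=E_d^-(u)$, so equality holds in~\eqref{eq:ext}.
\qed

\begin{nb}
Although the proof does not need it, the descent also yields a formula for the projection. Let
$(f_j,g_j)\in\HH_{d-2j}(R)$ be obtained from $(f,g)$ by applying~\eqref{eq:D} successively in
dimensions $d,d-2,\dots,d-2j+2$. Iterating Lemmas~\ref{lem:proj} and~\ref{lem:norm} gives
\[
\|\pi_d^\perp(f,g)\|_{d,R}^2=\|(f,g)\|_{d,R}^2-\sum_{j=0}^{(d-3)/2}(d-2j-2)\,R^{d-2j-2}|f_j(R)|^2 .
\]
For $d=7$, for example, the sum equals
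\[
5R^5|f(R)|^2+3R^3\Big|\int_R^\infty g\,r\,dr\Big|^2+R\,\Big|R^2f(R)-3\int_R^\infty f\,r\,dr\Big|^2,
\]
in agreement with the computation in~\cite[Section~3]{KLLS}.
\end{nb}

\end{document}
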